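# Tight Fixed Parameter Algorithms for Compatible Supertrees of Unrooted Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be a set of $k$ unrooted trees of maximum degree $D$ whose leaves are drawn from $n$ labels. The basic question of supertree construction is whether a single tree is compatible with all of them. This question is NP-complete, and the best known fixed parameter algorithm takes $2^{O(k^2)}n$ time. We give a deterministic algorithm with running time $\min(D,k)^{O(k)}\,n\log^2 n$. Its dependence on $k$ is $2^{O(k)}$ for bounded degree and $2^{O(k\log k)}$ in general. Under the Exponential Time Hypothesis, we show that the exponent is optimal up to a constant factor, for every $D$ and for unbounded degree. We also find a maximum compatible supertree in $D^{O(k)}(k+p+D)^{O(p)}\,n\log^2 n$ time when it omits at most $p$ labels.

## 1. Introduction

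A supertree method merges phylogenetic trees on overlapping sets of species into one tree. The first thing to decide is whether the input trees are *compatible*, that is, whether they can be merged without any conflict. If they are not, one may delete as few species as possible. This gives the maximum compatible supertree problem (MCSP) and its stricter relative, the maximum agreement supertree problem (MASP) [4, 13].

For rooted trees, compatibility is decided in polynomial time by the algorithm of Aho et al. [1], which Deng and Fernández-Baca [7] made nearly linear. For unrooted trees, Steel [18] proved that it is NP-complete. Bryant and Lagergren [5] used Courcelle's theorem to show that it is fixed parameter tractable in the number $k$ of trees. Baste et al. [3] then gave an explicit $2^{O(k^2)}n$ time algorithm. To our knowledge this is the best known bound, even for binary trees.

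For MCSP, Hoang and Sung [10] gave an $O(2^{2kD}n^k)$ time dynamic program; see also [21]. When at most $p$ labels have to be deleted, rooted MASP can be solved in $O((2k)^pkn^2)$ time [8, 9]. That result relies on the polynomial time test for rooted trees, so it does not extend directly to unrooted ones.

This paper determines how the complexity of unrooted compatibility depends on $k$ and $D$. Under the Exponential Time Hypothesis (ETH) [12], the answer is $2^{\Theta(k\log\min(D,k))}$. We also extend the algorithm to MCSP, and hence to MASP for binary trees. MASP for nonbinary trees is not treated, and the constants in the exponents have not been optimized. Table 1 lists the bounds.

| Problem for $k$ unrooted trees | Previous | Upper bound † | Impossible under ETH † |
|---|---|---|---|
| Compatibility, binary | $2^{O(k^2)}n$ [3] | $2^{O(k)}n\log^2 n$ | $2^{\delta k}n^{O(1)}$ |
| Compatibility, degree $D$ | $2^{O(k^2)}n$ [3] | $D^{O(k)}n\log^2 n$ | $D^{\delta k}n^{O(1)}$ |
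| Compatibility, any degree | $2^{O(k^2)}n$ [3] | $k^{O(k)}n\log^2 n$ | $k^{\delta k}n^{O(1)}$ |
| MCSP, at most $p$ deletions | $O(2^{2kD}n^k)$ [10] | $D^{O(k)}(k+p+D)^{O(p)}n\log^2 n$ | |

*Table 1: Known and new bounds († marks this paper; $\delta>0$ is an absolute constant).*

The dynamic program of Hoang and Sung has one state for each way of cutting every input tree at one place. We show that $\min(D,k)^{O(k)}$ states suffice for compatibility, however large $n$ is. A useful state is determined by its position relative to certain obstacles, which we call knots. In a compatible instance each knot can be charged to a pair of trees, with at most eight knots per pair. This sparsity bounds the number of positions.

Several ingredients come from earlier work:

- The display graph and its layouts come from [5, 19], and its cuts were studied in [20].
- Recursion on the components of a separator goes back to [2], and our slides are the rooted algorithm of [1, 7].
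- Our tracks serve a purpose similar to flow augmentation [14], and we describe cuts by closed sets of a digraph as in [17].
- Our counting argument is in the style of Kleitman and Winston [15].
- Packing bits into words is standard in slightly superexponential lower bounds [16].

Section 2 defines the problems. Section 3 derives a recurrence for compatibility, and Section 4 turns it into an algorithm. Section 5 treats MCSP, and Section 6 proves the lower bounds.

## 2. Preliminary

A *phylogenetic tree* has distinctly labeled leaves and no vertex of degree two. Trees are unrooted unless stated otherwise. We write $L(T)$ for the label set of $T$. The *restriction* $T|B$ is the subtree spanned by $L(T)\cap B$, with vertices of degree two suppressed. We write $T\unrhd T'$ if contracting some edges of $T$ gives $T'$.

Let $\mathcal T=\{T_1,\dots,T_k\}$, $L=\bigcup_i L(T_i)$ and $n=|L|$. A tree $Y$ is a *compatible supertree* if $Y|L(T_i)\unrhd T_i|L(Y)$ for all $i$. It is an *agreement supertree* if equality holds for all $i$. The two notions coincide for binary input trees.

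**Compatibility Problem:** Decide whether $\mathcal T$ has a compatible supertree with label set $L$.

**Maximum Compatible Supertree Problem:** Find a compatible supertree whose label set is a largest possible subset of $L$.

Let $D$ be the maximum degree in $\mathcal T$. We assume that $k\ge2$ and that every tree has at least three leaves, and we put $\Delta=\min(D,k)$.

A label that occurs in only one input tree can always be inserted into a compatible supertree of the other labels, at a place corresponding to its place in that tree. We may therefore attach a new leaf $z_i$, called a *marker*, to one internal vertex of each $T_i$. Degrees in the trees are now at most $d=D+1$.

The *display graph* $G$ is the union of the input trees with equally labeled leaves identified. Its vertices are the *labels* and the *nodes*, where the nodes are the internal vertices of the input trees. The nodes of $T_i$ have *colour* $i$. Nodes of different colours are never adjacent, and neither are two labels.

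The components of $G$ can be treated separately, so we assume that $G$ is connected. We write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A set of nodes is *rainbow* if its colours are distinct.

**Definition 2.1 (Layout).** A *layout* of an induced subgraph $H$ of $G$ is a tree $Y$, whose vertices we call *points*, with a nonempty subtree $Y_u$ for each vertex $u$ of $H$, such that:

- (L1) distinct nodes of the same colour have disjoint subtrees;
- (L2) the subtrees of adjacent nodes are joined by an edge of $Y$;
- (L3) the subtree of a label is a single point, which lies in the subtree of each of its neighbours.

The *bag* of a point is the set of nodes whose subtrees contain it.

Bags are rainbow. For a connected vertex set $C$, the union $Y_C=\bigcup_{u\in C}Y_u$ is connected. If $H$ contains all nodes of colour $j$, then contracting their subtrees turns their union into the internal part of $T_j$. This gives the following fact.

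$(*)$ The nodes of colour $j$ whose subtrees meet a given path of $Y$ form a path of $T_j$, in the order in which they are met.

**Lemma 2.2** (cf. [5, 19])**.** *Let $F$ be a set of labels. There is a compatible supertree on all labels outside $F$ if and only if $G-F$ has a layout.*

*Proof.* Given a layout, attach each label $x$ as a leaf to the point $Y_x$. For adjacent nodes $u,v$ of $T_i$, the edge joining $Y_u$ to $Y_v$ splits $L(T_i)\setminus F$ in the same way as $uv$ does. Restricting to the labels therefore gives a compatible supertree.

Conversely, replace each label of $F$ by a separate copy in each tree that contains it, and insert the copies into the supertree $Y$. The internal part of $T_i$ arises from the subtree spanned by $L(T_i)$ by contracting edges, including the pendant ones. Let $Y_u$ be the set of points contracted to the node $u$, and let $Y_x$ be the leaf $x$. ∎

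## 3. Recurrence for compatibility of unrooted trees

We build a layout by removing rainbow sets from $G$ and recursing on the components. This section shows that only rainbow sets of a special form are needed.

**Definition 3.1 (Region).** A *region* is a component $C$ of $G-K$ for a nonempty rainbow set $K$. Let $G_C$ be the subgraph induced by $C\cup N(C)$. The region is *good* if $G_C$ has a layout with $N(C)$ inside a bag. A set is *feasible* if it lies inside a bag of some layout of $G$.

A region consisting of one label is good. Subsets of feasible sets are feasible.

**Lemma 3.2.** *Let $C$ be a region or all of $G$, and let $K$ be a nonempty rainbow set with $N(C)\subseteq K\subseteq C\cup N(C)$. Then $G_C$ has a layout with $K$ inside a bag if and only if every component of $C\setminus K$ is good.*

*Proof.* One direction follows by restricting the layout. For the other, take a layout for each component $R$, and join a point whose bag contains $N(R)$ to one new point $y$. The subtree of $u\in K$ consists of $y$ and the subtrees of $u$ in these layouts. Condition (L1) holds because $K$ is rainbow. Conditions (L2) and (L3) hold because every edge has an end in some component. ∎

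We call this construction *gluing at a point with bag $K$*.

**Definition 3.3 (Slide).** A node $v\in N(C)$ is *loose* for $C$ if it has exactly one neighbour $w$ in $C$, and $w$ is a node. A *slide* replaces $C$ by the components of $C-w$. These are regions, since their neighbourhoods lie in $N(C)-v+w$. A region with no loose node is *tight*. To *reduce* a region is to apply slides, in any order, until all resulting regions are tight.

**Lemma 3.4.** *Let $v$ be loose for a region $C$, with neighbour $w\in C$.*

1. *$C$ is good if and only if every component of $C-w$ is good.*
2. *If $K$ is feasible and $C$ is a component of $G-K$, then $K-v+w$ is feasible.*

*Proof.* Suppose $C$ is good. In its layout, delete $v$ and replace $Y_w$ by $Y_v\cup Y_w$. Now $N(C)-v+w$ lies in a bag, so the components of $C-w$ are good.

For (2), all components of $G-K$ are good, and hence so are those of $C-w$. Glue the components of $C-w$ at a point $y'$ with bag $K-v+w$. Glue the other components of $G-K$ at a point $y$ with bag $K$. Join $y$ to $y'$. This edge accounts for $vw$, and we obtain a layout of $G$. The same construction, with $K=N(C)$ and no other components, proves the remaining direction of (1). ∎

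**Lemma 3.5.** *Consider a layout of a graph containing a connected set $C$ and a node $v\in N(C)$. If some edge of $Y$ separates $Y_v$ from $Y_C$, then $v$ has exactly one neighbour in $C$, and that neighbour is a node.*

*Proof.* By (L3), no label of $C$ is adjacent to $v$. By (L2), the subtree of every node of $C$ adjacent to $v$ contains the same end of the separating edge. By (L1), there is only one such node. ∎

**Lemma 3.6.** *A good tight region without a marker consists of one label.*

*Proof.* Suppose the region $C$ contains a node. Then every label of $C$ has a neighbour in $C$, so $Y_C$ is the union of the subtrees of the nodes of $C$. Every colour occurring in $C$ also occurs in $N(C)$, since otherwise its marker would lie in $C$. Hence a point $y$ whose bag contains $N(C)$ lies outside $Y_C$.

Walk from $y$ to the first point of $Y_C$, and let $w\in C$ be a node whose subtree contains that point. Let $v\in N(C)$ have the colour of $w$. The last edge of the walk separates $Y_v$ from $Y_C$. By Lemma 3.5, $v$ is loose, a contradiction. ∎

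For $u\in U$, an *escape of $u$ from $U$* is a walk, possibly trivial, that starts at $u$ and has all its other vertices outside $U$.

**Definition 3.7 (Relevant region).** A region $C$ is *exposed* if every $u\in N(C)$ has an escape from $C\cup N(C)$ to a marker. It is *relevant* if it is tight and exposed and $N(C)$ is feasible.

Suppose that $R$ arises from $C$ by slides. Following the slides backwards gives:

$(**)$ $R\cup N(R)\subseteq C\cup N(C)$, and every $u\in N(R)$ has an escape from $R\cup N(R)$ to a vertex of $N(C)$.

Thus slides preserve exposure. By Lemma 3.4, they also preserve feasibility of the neighbourhood.

**Definition 3.8 (Cut).** Let $S$ be a rainbow set, $X$ a vertex set and $z$ a marker. Let $K\supseteq S$ be feasible, and let $C$ be the component of $G-K$ containing $z$. We call $K$ an *$(S,X,z)$-cut* if:

- (C1) at most $k$ vertices of $X$ lie in $C\cup K$;
- (C2) every $u\in K\setminus S$ belongs to $N(C)$ and is not loose for $C$;
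- (C3) every $u\in K\setminus S$ has an escape from $C\cup K$ to a vertex of $X\setminus(C\cup K)$.

Let $Z$ be the set of markers. If a relevant region $C$ contains a marker $z$, then $N(C)$ is an $(\emptyset,Z,z)$-cut. So cuts describe the states of our dynamic program.

The next lemma shows that cuts also describe its transitions. The *offspring* of $(C,K)$ are the regions obtained by reducing the components of $C\setminus K$.

**Lemma 3.9.** *Let $C\ne\{z\}$ be a relevant region containing a marker $z$, and let $S=N(C)$. There are a node $v\in S$ and an $(S,N(v)\cap C,z)$-cut $K$ with $S\subsetneq K\subseteq S\cup C$ such that all offspring of $(C,K)$ are relevant.*

*Proof.* **Choice of $v$.** Take a layout of $G$ and a point whose bag contains $S$. On the path from this point to $Y_z$, let $y$ be the last point whose bag contains $S$. Let $K_0$ be the intersection of this bag with $S\cup C$, and let $C_0$ be the component of $G-K_0$ containing $z$.

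If $y=Y_z$, then $C_0=\{z\}$. No node of $S$ is adjacent to $z$, because $C\ne\{z\}$. In this case let $v$ be any node of $S$.

Otherwise, choose $v\in S$ missing from the bag of the next point $q$. The set $Y_{C_0}$ is connected, contains $Y_z$ and avoids $y$. So the edge $yq$ separates it from $Y_v$.

In both cases, using Lemma 3.5, $v$ has at most one neighbour in $C_0$, and such a neighbour is a node. Put $X=N(v)\cap C$ and $X_0=X\setminus C_0$. Since $v$ is not loose for $C$, the set $X_0$ is nonempty.

**Choice of $K$.** For a feasible $K$ with $S\subseteq K\subseteq S\cup C$, let $C_K$ be the component of $G-K$ containing $z$. Call $K$ *admissible* if $C_K$ avoids $X_0$, and every $u\in K\setminus S$ is adjacent to $C_K$ and has an escape from $C_K\cup K$ to $X_0$.

Take a minimal $K$ with $S\subseteq K\subseteq K_0$ for which $C_K$ avoids $X_0$. It is admissible, because for each $u\in K\setminus S$ some path from $z$ to $X_0$ meets $K$ only in $u$. So we can choose an admissible $K$ with $|C_K|$ minimum. We have $K\ne S$ because $C$ is connected.

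Suppose that $u\in K\setminus S$ is loose for $C_K$, with neighbour $u'$. Let $C'$ be the component of $C_K-u'$ containing $z$, and put $K'=S\cup N(C')$. Then $K'\subseteq K-u+u'$, so $K'$ is feasible. The old escapes remain valid, and $u'$ can escape through $u$. Hence $K'$ is admissible and $C_{K'}=C'$ is smaller than $C_K$, a contradiction. It follows that $K$ is an $(S,X,z)$-cut.

**The offspring.** Only exposure remains to be checked. A component of $C\setminus K$ other than $C_K$ is exposed: the vertices of $S$ keep their escapes, and those of $K\setminus S$ escape through $C_K$ to $z$. So the regions obtained from it are exposed.

Now let $R$ be obtained by reducing $C_K$. The node $v$ has at most one neighbour in $R$, and such a neighbour is a node. Since $R$ is tight, $v\notin N(R)$. The vertices of $S$ again keep their escapes. A vertex of $K\setminus S$ can walk to $X_0$, then to $v$, and then along the escape of $v$. Together with $(**)$, these walks show that $R$ is exposed. ∎

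## 4. Algorithm for compatibility of unrooted trees

Our main task is to list all $(S,X,z)$-cuts for given $S$, $X$ and $z$. Fix such a cut $K$, let $C$ be the component of $G-K$ containing $z$, and let $A$ be the set of vertices outside $C\cup K$. No edge joins $A$ to $C$. The *side* of a vertex is whichever of $A,K,C$ contains it. We write $s_i$ for the node of colour $i$ in $K$, if there is one.

We describe a deterministic procedure that finds $K$ by asking questions about it. Running the procedure on all sequences of answers will produce the list.

**Definition 4.1 (Track).** A *track* for colour $i$ is a directed path $P_i$ of nodes of colour $i$ through $s_i$, whose nodes before $s_i$ lie in $A$ and whose nodes after $s_i$ lie in $C$.

**Lemma 4.2.** *Tracks for all colours of $K$ can be found with $O(k)$ questions, each having at most three answers.*

*Proof.* Ask which colours occur in $K$. The nodes of $S$ serve as one-node tracks. For every other colour $i$ of $K$, ask for the side of some node $t_i$ of that colour. If $t_i\in K$, it is a track. Otherwise declare the colour and its nodes *open*, and give them the *sign* $A$ or $C$ according to the side of $t_i$.

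Suppose we learn that the side of an open node $u$ of colour $i$ differs from its sign. Then the path of $T_i$ between $t_i$ and $u$ contains $s_i$. Suitably directed, it is a track, and we *close* the colour.

A *cell* is a component of the graph obtained from $G$ by deleting the track nodes and the open nodes. Two vertices *see* each other if they are joined by a path, possibly trivial, with all inner vertices in cells. Cells avoid $K$, so a vertex of $A$ never sees a vertex of $C$.

A track node is *live* if it sees an open node. A track node that is not live cannot become live later, since the first formerly open node on a witnessing path would already have been seen.

Apply the following rules as long as possible. Each track is initially *unfinished*.

- **R1.** If two open nodes of opposite signs see each other, ask for their sides. One of them differs from its sign, so we close its colour.
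- **R2.** If $z$ sees an open node of sign $A$, close that colour. If $x\in X$ sees an open node of sign $C$, ask for the side of $x$. If $x\in A$, close that colour; otherwise drop $x$ from $X$.
- **R3.** On an unfinished track, take the first node $u$ that sees an open node of sign $C$ and the last node $u'$ that sees an open node of sign $A$, when they exist. Ask for their sides. If $u\in A$ or $u'\in C$, close the corresponding colour. Otherwise every live node is at or after $u$, or at or before $u'$, so its side is known. Declare the track finished.
- **R4.** If a live node of a finished track lies in $A$ or $C$ and sees an open node of the opposite sign, close that colour.

Each application closes a colour, finishes a track or drops a vertex. By (C1), there are at most $3k$ applications.

Suppose that no rule applies and some colour $i$ of sign $C$ is open. By (C3), a path leads from $s_i$ through $A$ to a vertex of $X\cap A$, which has not been dropped. Start at the last open node of sign $C$ on this path. Continue to the next vertex outside the cells, or to the end if there is none. We reach an open node of sign $A$, a track node in $A$, or a vertex of $X$. So R1, R4 or R2 applies, a contradiction.

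For sign $A$, argue in the same way with a path from $s_i$ through $C$ to $z$. Hence all colours have been closed. ∎

It remains to locate each $s_i$ on its track. The final cells are called *pieces*.

**Definition 4.3 (Knot).** The digraph $\Gamma$ has the track edges and the pieces as its *items*. For each track node $u$, with entering edge $e$ and leaving edge $f$, it has the arc $e\to f$. It also has the arcs $e\to Q$ and $Q\to f$ for every piece $Q$ adjacent to $u$. Arcs involving a nonexistent edge are omitted. A *knot* is a strongly connected component of $\Gamma$ with more than one item.

Every knot contains a track edge. An item is *ahead* if it is a piece in $C$ or an edge of some $P_i$ after $s_i$. Otherwise it is *behind*.

No arc leads from an ahead item to a behind item. Indeed, if $e$ is ahead then $u\in C$, and if $Q$ is ahead then $u\notin A$. In particular, each knot is entirely ahead or entirely behind.

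**Lemma 4.4.** *A track edge is ahead if and only if it is reachable from an ahead knot. Hence the ahead knots determine $K$.*

*Proof.* It suffices to show that every ahead edge $f$ is reachable from an ahead edge by at least one arc, since going backwards then leads to a cycle. This is clear unless the tail of $f$ is $s_i$.

In that case $s_i\notin S$. By (C2), $s_i$ has a neighbour in $C$ besides the head of $f$. This neighbour lies in a piece $Q\subseteq C$. Since $C$ is connected and contains the head of $f$, the piece $Q$ is adjacent to a track node in $C$. The edge $e$ entering that node is ahead, and $e\to Q\to f$. ∎

We now use feasibility to bound the number of knots. The next two lemmas serve only the analysis.

Take a layout $Y$ of $G$, and root it at a point whose bag contains $K$. For an ahead edge $e$, let $q(e)$ be the top point of the subtree of its head. The parent of $q(e)$ lies in the subtree of its tail. The points $q(e)$ for the ahead edges of $P_i$ therefore descend along one path $\pi_i$ from the root.

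For $j\ne i$, let $W_{ij}$ be the path of nodes of colour $j$ given by $(*)$ for $\pi_i$. If colour $j$ has a track, then $W_{ij}$ starts at $s_j$ and cannot return to $P_j$ after leaving it. Whether or not there is such a track, the non-track nodes of $W_{ij}$ thus lie in a single piece, which we call $Q_{ij}$. Let $f_{ij}$ be the first ahead edge of $P_j$ that is not on $W_{ij}$. Either object may be undefined.

**Lemma 4.5.** *Let $e\to Q\to f$ be arcs between ahead items, with $e$ on $P_i$. If $Q\ne Q_{ij}$ and $f\ne f_{ij}$ for all $j\neq i$, then $q(f)$ is a proper descendant of $q(e)$.*

*Proof.* Let $q=q(e)$, let $u$ be the head of $e$, and let $u'$ be the tail of $f$. The case $u=u'$ is clear, so assume $u\ne u'$. Call a point *low* if it is $q$ or a descendant of $q$.

No node of $Q$ has $q$ in its subtree. For colour $i$ this holds because $q\in Y_u$, and for colour $j\ne i$ because $Q\ne Q_{ij}$. So if the subtree of a node of $Q$ contains a low point, it consists of proper descendants of $q$. Moreover, all points of $Y_u$ are low, and the parent of $q$ belongs to the subtree of the tail of $e$.

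Follow a path from $u$ through $Q$ to $u'$. By these observations and (L1)–(L3), the subtree of each successive vertex contains a low point. In particular, $Y_{u'}$ does. If $q\notin Y_{u'}$, then all of $Y_{u'}$ lies below $q$, and so does $q(f)$.

If $q\in Y_{u'}$, then $u'$ has a colour $j\ne i$ and lies on $W_{ij}$. So $W_{ij}$ contains the part of $P_j$ from $s_j$ to $u'$. Since $f\ne f_{ij}$, it also contains $f$. Hence $\pi_i$ enters the subtree of the head of $f$ after passing $q$. ∎

A knot *meets* colour $j$ if it contains an edge of $P_j$ or a piece with a node of colour $j$.

**Lemma 4.6.** *Each knot can be assigned a pair of distinct colours that it meets, so that every unordered pair is assigned to at most eight knots. In particular, there are fewer than $4k^2$ knots.*

*Proof.* The points $q(e)$ cannot descend all the way around a cycle. By Lemma 4.5, each ahead knot therefore contains, for some $i\ne j$, an edge of $P_i$ and one of $Q_{ij},f_{ij}$. Assign it the pair $\{i,j\}$. Knots are disjoint, so each pair receives at most four ahead knots.

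This argument used only the layout and the fact that $K$ lies in its root bag. After reversing all tracks, it applies to the behind knots. ∎

**Lemma 4.7.** *In any set of $m>8kd$ knots, some knot reaches at least $(m/64k)^2$ members of the set and is reached from at least as many.*

*Proof.* For each colour $j$, list the knots of the set whose pair contains $j$. If $j$ has no track, all its nodes lie in one piece, so the list has at most one member.

Otherwise give each listed knot a *position* on $P_j$. This is either an edge of $P_j$ in the knot or a node of $P_j$ adjacent to one of its pieces. Sort the list by position. At most $d$ knots share a position, and each knot reaches all knots at later positions.

Put $s=\lceil m/8k\rceil-1$. Then $s\ge d$, $s\ge m/16k$ and $8ks<m$. Discard every knot that is among the first $2s$ or the last $2s$ of some list. Do this once more with the lists of survivors. At most $8ks$ knots are discarded, so some knot $\kappa$ survives both rounds.

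Let $i$ be one of the colours of $\kappa$. In list $i$, the knot $\kappa$ reaches at least $2s-d\ge s$ survivors of the first round. By Lemma 4.6, their second colours take at least $s/8$ values. In the list of each such colour, one of these survivors reaches at least $s$ knots.

Every knot lies in two lists. So $\kappa$ reaches at least $s^2/16\ge(m/64k)^2$ knots. The other direction is symmetric. ∎

**Lemma 4.8.** *Given $S$, $X$ and $z$, a list of $\Delta^{O(k)}$ rainbow sets containing every $(S,X,z)$-cut can be computed in $\Delta^{O(k)}n$ time.*

*Proof.* Find the tracks and compute the knots. While $m>8kd$ knots are undecided, find one as in Lemma 4.7 and ask whether it is ahead. If it is, so is every knot it reaches. If it is not, neither is any knot that reaches it.

Either answer decides at least $(m/64k)^2$ knots, so $1/m$ grows by at least $1/(64k)^2$. This stage therefore asks at most $(64k)^2/(8kd)+1=O(k)$ questions.

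Now $m\le\min(8kd,4k^2)$ knots remain. Select a track edge in each, and suppose that $m_i$ selected edges lie on $P_i$. The ahead ones form a suffix on each track. So one last question with

$$\prod_i(m_i+1)\le(1+m/k)^k=\Delta^{O(k)}$$

answers decides all knots. Lemma 4.4 then gives $K$.

Run this procedure on every sequence of answers, abandoning a run when a bound or an existence claim above fails. There are $\Delta^{O(k)}$ runs. Each consists of $k^{O(1)}$ searches in graphs of size $O(kn)$. ∎

**Theorem 4.9.** *Compatibility of $k$ unrooted phylogenetic trees of maximum degree $D$ can be decided in $\min(D,k)^{O(k)}\,n\log^2 n$ time. If a compatible supertree on all labels exists, one is found within the same bound.*

*Proof.* For each marker $z$ and each nonempty $K$ in the list for $(\emptyset,Z,z)$, take the component of $G-K$ containing $z$. The resulting family $\mathcal O$ has $\Delta^{O(k)}$ members and includes every relevant region with a marker.

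Accept all regions consisting of one label. Process the other members $C$ of $\mathcal O$ in order of increasing size. For each marker $z\in C$ and each $v\in N(C)$, try every $K$ in the list for $(N(C),N(v)\cap C,z)$ that satisfies $N(C)\subsetneq K\subseteq C\cup N(C)$. Accept $C$ if, for some such $K$, all offspring of $(C,K)$ have been accepted.

Accepted regions are good by Lemmas 3.2 and 3.4. Relevant regions are accepted, by Lemmas 3.6 and 3.9 and induction on size.

Let $v_1$ be the neighbour of $z_1$. Reduce the components of $G-v_1$, and answer yes if all resulting regions are accepted. In that case $G$ has a layout by Lemmas 3.2 and 3.4. Conversely, if $G$ has a layout, then $\{v_1\}$ is feasible and every resulting region other than $\{z_1\}$ is relevant. So the answer is correct by Lemma 2.2. Retracing the gluings gives the supertree.

The algorithm performs $\Delta^{O(k)}$ reductions, which we implement as in [7]. On a graph of size $M=O(kn)$, the structure of Holm et al. [11] supports edge deletions and connectivity queries in $O(\log^2M)$ amortized time. Each current region stores, for each neighbouring node, the list of edges to that node. This identifies the loose nodes.

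When a deletion splits a region, search both parts in parallel and move the part with fewer incident edges to a new record. Each edge moves $O(\log M)$ times. A reduction thus takes $k^{O(1)}n\log^2n$ time. ∎

## 5. Algorithm for MCSP of unrooted trees

We now allow up to $p$ labels to be deleted. For the analysis, fix a set $F$ of at most $p$ labels, none of them a marker, such that $G-F$ has a layout. We extend the definitions of Section 3 as follows.

- A rainbow set may also contain labels other than markers. A label is never loose.
- A rainbow set is feasible if its labels lie in $F$ and its nodes lie in a bag of a layout of $G-F$.
- A region $C$ is good if $G_C-F$ has a layout with the nodes of $N(C)$ in a bag.

The other definitions are unchanged. Lemmas 3.2 and 3.4 hold with the same proofs, provided the labels of the rainbow sets involved lie in $F$. The next two lemmas replace Lemmas 3.6 and 3.9.

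**Lemma 5.1.** *Let $C$ be a tight region that contains a node but no marker. In $O(kn)$ time we can find at most $2kd$ labels of $C$ such that, if $C$ is good, one of them lies in $F$.*

*Proof.* Every colour in $C$ occurs in $N(C)$, so the nodes of $C$ induce at most $kd$ components. Choose fewer than $kd$ labels of $C$ that connect them. Add the at most $kd$ labels of $C$ adjacent to nodes of $N(C)$. Let $C'$ consist of the chosen labels and the nodes of $C$.

The set $C'$ is connected, and each node of $N(C)$ has the same neighbours in $C'$ as in $C$. If $C$ is good and $C'$ avoids $F$, the proof of Lemma 3.6 applied to $C'$ gives a loose node. This contradicts tightness. ∎

**Lemma 5.2.** *Let $C\ne\{z\}$ be a relevant region containing a marker $z$, and let $S=N(C)$. There is a feasible $K$ with $S\subsetneq K\subseteq S\cup C$ such that all offspring of $(C,K)$ other than $\{z\}$ are relevant, and one of the following holds.*

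1. *$S$ contains no node, and $K$ consists of $S$ and the neighbour of $z$.*
2. *$K$ is an $(S\cup B,X\setminus B,z)$-cut, where $X=N(v)\cap C$ for a node $v\in S$, and $B\subseteq X$ is a set of at most $p$ labels.*

*Proof.* If $S$ contains no node, the set in (1) is feasible and its new node escapes to $z$.

Otherwise follow the proof of Lemma 3.9, choosing $y$ with respect to the nodes of $S$ and adding $F\cap(S\cup C)$ to $K_0$. Then $C_0$ avoids $F$, so Lemma 3.5 still applies. The only difference is that the final set $K$ may contain labels of $X$. Take $B=K\cap X$. ∎

To list the cuts, we work in the graph $G'$ obtained from $G$ by deleting the labels already known to lie in $K$. Cells, pieces and $\Gamma$ now refer to $G'$. A vertex of $A$ may now see a vertex of $C$, but every witnessing path then contains an unknown label of $K$.

**Lemma 5.3.** *If two vertices see each other, some witnessing path has $O((p+1)k^2D)$ labels.*

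*Proof.* A *branch* is a component of the subgraph induced by the non-track nodes. Take a witnessing path with the fewest labels. Its interior alternates between labels and distinct branches. The labels of $F$ divide it into at most $p+1$ segments. We show that each segment visits $O(kd)$ branches of each colour $i$.

This is clear if $i$ has no track. Otherwise take a layout of $G-F$, and a path $\pi$ inside $Y_{P_i}$ that meets the subtree of every node of $P_i$. By $(*)$, at most two branches $R$ of each colour have $Y_R\cap\pi\ne\emptyset$.

Removing these branches divides the segment into at most $2k+1$ runs. The subtrees of the branches in one run lie in a single component of $Y-\pi$. This component is attached to $\pi$ at a point of $Y_u$ for one node $u\in P_i$. Every branch of colour $i$ in the run must be adjacent to $u$, so there are at most $d$ of them. ∎

Thus, from a vertex of $A$ that sees a vertex of $C$, we can *extract* a new label of $K$ by one question with $O((p+1)k^2D)$ answers. This happens at most $p$ times.

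**Lemma 5.4.** *A list of $\Phi=D^{O(k)}(k+p+D)^{O(p)}$ rainbow sets containing every $(S,X,z)$-cut can be computed in $\Phi n$ time, without knowing $F$.*

*Proof.* **The tracks.** Follow Lemma 4.2, but before closing a colour, ask for the sides of the two vertices that see each other. If one lies in $A$ and the other in $C$, extract a label instead. Deleting labels makes no node live, and the paths in the final argument of that proof survive. So we obtain all tracks after at most $3k+p$ applications of the rules.

**The nodes of $K$.** Call a piece *clean* if it avoids $F$, and a knot clean if all its pieces are. At most $p$ pieces, and hence at most $p$ knots, are unclean. A clean piece lies in $A$ or in $C$. The proofs of Lemmas 4.5–4.7 apply to clean pieces and knots, using a layout of $G-F$. In particular, there are at most $4k^2+p$ knots.

Lemma 4.4 holds in the graph obtained by deleting all labels of $K$, and each piece of that graph lies in a piece of $G'$. Hence every ahead edge is reachable in $\Gamma$ from a knot containing an ahead edge.

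Ask whether some behind edge is reachable from an ahead edge. If so, there are a knot $\kappa$ and tracks $P_i,P_j$ such that the last edge $e$ of $\kappa$ on $P_i$ is ahead, while the first edge $f$ of $P_j$ reachable from $\kappa$ is behind. Ask for $\kappa$, $i$ and $j$, and compute a path from $e$ to $f$ in $\Gamma$ with the fewest pieces.

Consider the steps $e'\to Q\to f'$ of this path before its first behind edge. Call such a step *special* if $Q$ is unclean, or if $Q=Q_{ab}$ or $f'=f_{ab}$ for some colours $a,b$. There are at most $2k^2+p$ special steps.

Between special steps, the points $q(\cdot)$ descend by Lemma 4.5. If the path returned to a track there after using a piece, it would return at a later edge, and following the track would save a piece. So fewer than $k$ consecutive steps are nonspecial.

The first step $e'\to Q\to f'$ with $f'$ behind is therefore among the first $k(2k^2+p+1)$ steps. Ask which one it is. The head of $e'$ lies in $C$ and sees the tail of $f'$, which lies in $A$. Extract a label, recompute $\Gamma$, and repeat.

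Eventually no behind edge is reachable from an ahead edge. Ask which knots are unclean and whether their edges are ahead. Decide the clean knots as in Lemma 4.8. This determines the ahead edges, and hence the nodes of $K$.

**The remaining labels.** Shrink each track to its node in $K$. While $z$ sees some $x\in X$, ask for the side of $x$. Extract a label if $x\in A$, and drop $x$ otherwise. By (C2) and (C3), an unknown label of $K$ would let $z$ see a vertex of $X\cap A$. So all of $K$ is known when this stops.

Apart from the last question of Lemma 4.8, we have asked $O(k+p)$ questions with a bounded number of answers and $O(p)$ questions with $(k+p+D)^{O(1)}$ answers. Each run takes $(k+p)^{O(1)}n$ time. ∎

**Theorem 5.5.** *Given $k$ unrooted trees of maximum degree $D$ and an integer $p$, we can either find a maximum compatible supertree or report that every compatible supertree omits more than $p$ labels. The running time is $D^{O(k)}(k+p+D)^{O(p)}\,n\log^2n$. For binary trees this solves MASP in $2^{O(k)}(k+p)^{O(p)}\,n\log^2n$ time.*

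*Proof.* Build $\mathcal O$ as in Theorem 4.9, using Lemma 5.4. We assign values to tight regions, replacing any value above $p$ by $\infty$.

- A single label has value $0$.
- For any other region without a marker, branch on deleting one of the labels of Lemma 5.1, reduce the components, and continue. Stop after $p$ deletions. The value is the least number of deletions that leaves only single labels. This takes $(kD)^{O(p)}$ reductions.
- For any other $C\in\mathcal O$, list the candidates for the set $K$ of Lemma 5.2. The value is the minimum, over these candidates, of the number of labels in $K\cap C$ plus the values of the offspring.
- All remaining regions have value $\infty$.

A candidate can be rejected at once if more than $p$ of its offspring are of the second kind.

By gluing, a finite value comes with that many labels whose deletion makes the region good, once the labels in its neighbourhood are deleted. By Lemmas 5.1 and 5.2 and induction, a relevant region $C$ has value at most $|F\cap C|$.

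Reduce the components of $G-v_1$ and add their values. If the minimum number of deletions is at most $p$, this sum equals it. Otherwise the sum exceeds $p$. The time bound follows as in Theorem 4.9. ∎

## 6. Lower bound for compatibility of unrooted trees

By the sparsification lemma [12], ETH gives an $\varepsilon>0$ for which the following problem has no $O(2^{\varepsilon N})$ time algorithm: decide the satisfiability of a CNF formula with $N$ occurrences of variables, at most three per clause and at most three per variable. We reduce this problem to the compatibility of $O(N/\log D)$ trees.

We use the following criterion for rooted trees [1, 6]. For a label set $B$, let $H(B)$ be the graph on $B$ in which two labels are adjacent if, for some input tree $T$, they lie below the same child of the root of $T|B$. *Rooted trees are compatible if and only if $H(B)$ is disconnected for every $B$ with $|B|\ge2$.*

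Let $3\le D\le N^{1/3}$, and put

$$g=\lfloor(D-1)/2\rfloor,\qquad w=\max\bigl(1,\lfloor\tfrac14\log_2g\rfloor\bigr),\qquad m=2^w.$$

Divide the variables into $g$ *left groups* and the clauses into $g$ *right groups*, each with $O(N/g)$ occurrences. Every occurrence belongs to one left group and one right group.

For each such pair of groups, pack their common occurrences into *words* of at most $w$ bits. There are at most $N/w+g^2$ words, each with a value in $\{0,\dots,m-1\}$. A left group requires the occurrences of each of its variables to agree, and a right group requires its clauses to hold. Each requirement forbids at most $m^3$ tuples of values on at most three words of the group.

**Definition 6.1 (Register and test).** A *register* is a variable $h\in\{0,\dots,m-1\}$ with two groups as its *low owner* and *high owner*. For a *threshold* $1\le t<m$, the low owner may use the *condition* $h<t$, and the high owner may use the condition $h\ge t$. A *test* of a group is a nonempty disjunction of conditions that it may use. Repeated uses of a condition count as different conditions.

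For a word $W$ shared by groups $u$ and $u'$, introduce a register $h_{W,u}$ with low owner $u$ and high owner $u'$. Introduce also a register $h_{W,u'}$ with the roles exchanged. Give $u$ the tests

$$(h_{W,u}<t)\vee(h_{W,u'}\ge t)\qquad(1\le t<m),$$

and give $u'$ the symmetric tests. Together they say that the two registers are equal.

Group $u$ can then express $W\ne a$ as $(h_{W,u}<a)\vee(h_{W,u'}\ge a+1)$, omitting a condition whose threshold is out of range. So each forbidden tuple becomes one test. The formula is satisfiable if and only if all tests can be satisfied, and each group has $O(m^3N/g)$ conditions.

We now define the labels. There is one label $\rho$, and each group $u$ has labels $\alpha_u$ and $\omega_u$. Each register has two labels called its *ends*, one for each owner. A test of $u$ with $r$ conditions has *chain labels*

$$\alpha_u=c_0,c_1,\dots,c_r=\omega_u,$$

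of which the inner ones are new. Its $j$th condition has the *link* $\{c_{j-1},c_j\}$ and a *pair* $\{x,x'\}$ of new labels.

There are three kinds of trees.

- **Register trees.** Each register has a binary caterpillar running from the low owner's end to the high owner's end. Between the ends lie the pairs of the conditions on this register, sorted by threshold. At equal thresholds, the low owner's pairs come first. The labels of a pair are consecutive, with $x$ nearer than $x'$ to the end of the group using the condition.
- **Stars.** Number the conditions within each group. The $j$th *left star* has a centre adjacent to $\rho$. For the $j$th condition of every left group that has one, two cherries hang from the centre: one on its link and one on its pair. *Right stars* are defined likewise.
- **The master tree.** Let $M_u$ consist of $\alpha_u$, $\omega_u$ and the ends belonging to $u$. Take a rooted binary tree on $\bigcup_uM_u$ in which every $M_u$ and every $M_u-\alpha_u$ is a cluster. Attach $\rho$ to its root.

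All degrees are at most $2g+1\le D$, and the construction takes polynomial time. The number of trees is

$$k\le 2(N/w+g^2)+O(m^3N/g)+1=O(N/\log D),\tag{1}$$

with an absolute implied constant.

**Lemma 6.2.** *If the trees are compatible, all tests can be satisfied.*

*Proof.* Take a binary compatible supertree, root it at the neighbour of $\rho$, and remove $\rho$. This roots each star and the master at the neighbour of $\rho$, and each register tree on some edge. These rooted trees are compatible.

Consider a condition with pair $\{x,x'\}$, and let $e$ be the end of its register belonging to the group that uses it. Call the condition *blocked* if the rooted register tree displays the triple $ex|x'$. It is blocked unless the root lies on the pendant edge of $x$, or on the side of the neighbour of $x$ that contains $e$. So if a low owner's pair precedes a high owner's pair, at least one of the two conditions is blocked.

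Give each register the largest threshold of an unblocked condition of its high owner, or $0$ if there is none. By the order of the pairs, every false condition is blocked.

Suppose a test of $u$ is false. Let $B$ consist of its chain labels and the labels $e,x,x'$ of each of its conditions. In $H(B)$:

- the stars give an edge on each link and each pair of the test;
- the register trees join each $x$ to its end $e$;
- the master joins these ends to $\omega_u$, because $\alpha_u\in B$.

So $H(B)$ is connected, a contradiction. ∎

**Lemma 6.3.** *If all tests can be satisfied, the trees are compatible.*

*Proof.* Root the stars and the master at the neighbour of $\rho$, and remove $\rho$. For a register of value $h$, root its tree on the edge separating the low end and the pairs of threshold at most $h$ from the rest. This divides its labels into two *halves*, one for each owner. A condition is false exactly when its pair lies in the half of the group using it.

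It suffices to show that these rooted trees are compatible, since $\rho$ can then be attached above the root. Suppose that $H(B)$ is connected and $|B|\ge2$.

We use the following observation twice. Suppose $B$ is covered by disjoint sets, each meeting the master in a nonempty cluster, and only the master can give edges between different sets. Then $B$ lies in one of them. Otherwise, the lowest common ancestor of the clusters of the sets met by $B$ would divide those sets into two classes with no edge between them.

Let $L_u$ consist of $\alpha_u$, $\omega_u$, and the chain labels and halves of $u$. A star gives edges only within its cherries, and a register tree only within its halves. By the observation, $B\subseteq L_u$ for one group $u$.

A star containing a link of $u$ has at most one other cherry in $L_u$, namely the pair of the same condition. So only links of false conditions can be edges of $H(B)$. The master gives no edge at $\alpha_u$, and every test has a true condition. Hence, if $\alpha_u\in B$, connectivity forces $B$ to consist of chain labels other than $\omega_u$. But then each tree has at most two labels in $B$, and $H(B)$ has no edges. Thus $\alpha_u\notin B$.

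Apply the observation again, now to the individual halves of $u$ and the rest of $L_u-\alpha_u$. If $B$ lies in that rest, $H(B)$ has no edges, as before. If $B$ lies in one half, every star has at most one cherry there and the master has at most one label there. All edges then come from a single register tree, so $H(B)$ is disconnected. Both cases are contradictions. ∎

**Theorem 6.4.** *Assume ETH. There is a constant $\delta>0$ such that compatibility of $k$ unrooted phylogenetic trees cannot be decided*

1. *in $D^{\delta k}n^{O(1)}$ time for trees of maximum degree $D$, for any fixed $D\ge3$;*
2. *in $k^{\delta k}n^{O(1)}$ time for trees of arbitrary degree.*

*Proof.* By Lemmas 6.2 and 6.3, the trees are compatible if and only if the formula is satisfiable. Equation (1) gives $D^{\delta k}=2^{O(\delta N)}$. Taking $D=\lfloor N^{1/3}\rfloor$ gives $k=O(N/\log N)$, and hence $k^{\delta k}=2^{O(\delta N)}$. The implied constants are absolute. For a sufficiently small $\delta$, either algorithm would therefore decide the formula in $O(2^{\varepsilon N})$ time. ∎

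## References

1. A. V. Aho, Y. Sagiv, T. G. Szymanski and J. D. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. *SIAM J. Comput.* 10, 1981.
2. S. Arnborg, D. G. Corneil and A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods* 8, 1987.
3. J. Baste, C. Paul, I. Sau and C. Scornavacca. Efficient FPT algorithms for (strict) compatibility of unrooted phylogenetic trees. *Bull. Math. Biol.* 79, 2017. arXiv:1604.03008.
4. V. Berry and F. Nicolas. Maximum agreement and compatible supertrees. *J. Discrete Algorithms* 5, 2007.
5. D. Bryant and J. Lagergren. Compatibility of unrooted phylogenetic trees is FPT. *Theoret. Comput. Sci.* 351, 2006.
6. D. Bryant and M. Steel. Extension operations on sets of leaf-labelled trees. *Adv. Appl. Math.* 16, 1995.
7. Y. Deng and D. Fernández-Baca. Fast compatibility testing for rooted phylogenetic trees. *Algorithmica* 80, 2018. arXiv:1510.07758.
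8. D. Fernández-Baca, S. Guillemot, B. Shutters and S. Vakati. Fixed-parameter algorithms for finding agreement supertrees. *SIAM J. Comput.* 44, 2015.
9. S. Guillemot and V. Berry. Fixed-parameter tractability of the maximum agreement supertree problem. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 7, 2010.
10. V. T. Hoang and W.-K. Sung. Fixed parameter polynomial time algorithms for maximum agreement and compatible supertrees. *STACS*, 2008. arXiv:0802.2867.
11. J. Holm, K. de Lichtenberg and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM* 48, 2001.
12. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63, 2001.
13. J. Jansson, J. H.-K. Ng, K. Sadakane and W.-K. Sung. Rooted maximum agreement supertrees. *Algorithmica* 43, 2005.
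14. E. J. Kim, S. Kratsch, M. Pilipczuk and M. Wahlström. Solving hard cut problems via flow-augmentation. *SODA*, 2021.
15. D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.
16. D. Lokshtanov, D. Marx and S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47, 2018.
17. J.-C. Picard and M. Queyranne. On the structure of all minimum cuts in a network and applications. *Math. Programming Study* 13, 1980.
18. M. Steel. The complexity of reconstructing trees from qualitative characters and subtrees. *J. Classification* 9, 1992.
19. S. Vakati and D. Fernández-Baca. Graph triangulations and the compatibility of unrooted phylogenetic trees. *Appl. Math. Lett.* 24, 2011. arXiv:1004.4196.
20. S. Vakati and D. Fernández-Baca. Characterizing compatibility and agreement of unrooted trees via cuts in graphs. arXiv:1307.7828, 2013.
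21. L. van Iersel and M. Mnich. Computing rooted and unrooted maximum consistent supertrees. arXiv:0901.3299, 2009.
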